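\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\newtheorem{thm}{Theorem}[section]
\numberwithin{equation}{section}

\begin{document}

\begin{center}
{\large\bf Partitions with Designated Summands and a Divisor Sum}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vskip 5mm
\noindent{\bf Abstract.}
Andrews, Lewis and Lovejoy showed that the number $PD(n)$ of partitions of $n$
with designated summands is a multiple of $3$ when $n\equiv2\pmod 3$. Chen, Ji,
Jin and Shen strengthened this congruence to a product formula for the
generating function of $PD(3n+2)$. We give a short, self-contained proof of
their formula. Up to multiplication by $q$ and by a series in $q^3$, the
generating function of $PD(n)$ is a Lambert series. The formula then follows
because $n$ and $3n$ have the same divisors prime to $3$. The proof needs no
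theta function dissections, no modular forms, and not even Jacobi's triple
product. The same Lambert series also yields their formulas for $PD(3n)$ and
$PD(3n+1)$.

\section{Introduction}

A partition with designated summands, in the sense of Andrews, Lewis and
Lovejoy \cite{ALL}, is a partition in which one copy of each occurring part
size carries a mark. We write $PD(n)$ for the number of such partitions of $n$.
For instance, $PD(3)=5$ counts
\[
3',\qquad 2'+1',\qquad 1'+1+1,\qquad 1+1'+1,\qquad 1+1+1'.
\]
Throughout, $0<|q|<1$, $(z;q)_\infty=\prod_{n\ge0}(1-zq^n)$ and
$f_k=(q^k;q^k)_\infty$. A size that occurs $m$ times can be marked in $m$ ways,
so, as in \cite{ALL},
\begin{equation}\label{gf}
\sum_{n=0}^\infty PD(n)q^n
=\prod_{d=1}^\infty\left(1+\frac{q^d}{(1-q^d)^2}\right)
=\prod_{d=1}^\infty\frac{1+q^{3d}}{(1-q^d)(1-q^{2d})}
=\frac{f_6}{f_1f_2f_3}.
\end{equation}

The congruence $PD(3n+2)\equiv0\pmod3$ was found in \cite{ALL}. The main
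theorem of Chen, Ji, Jin and Shen \cite{CJJS} is an identity that explains it.

\begin{thm}[{\cite[Theorem 1.3]{CJJS}}]\label{main}
We have
\begin{equation}\label{main-eq}
\sum_{n=0}^\infty PD(3n+2)q^n
=3\frac{f_3^3f_6^3}{f_1^5f_2^3}
=3\frac{(q^3;q^6)_\infty^3(q^6;q^6)_\infty^6}
{(q;q^2)_\infty^5(q^2;q^2)_\infty^8}.
\end{equation}
\end{thm}

The two products agree since $(q;q^2)_\infty=f_1/f_2$. The same authors also
treated the other two residue classes.

\begin{thm}[{\cite[Theorems 1.5 and 1.6]{CJJS}}]\label{other}
We have
\begin{align}
\sum_{n=0}^\infty PD(3n)q^n
&=\frac{1}{(q;q^6)_\infty^5(q^3;q^6)_\infty^2(q^5;q^6)_\infty^5}
\left(\frac{f_4^6f_6^4}{f_2^{10}f_{12}^2}
+3q^2\frac{f_{12}^6}{f_2^6f_4^2}\right),\label{pd0}\\[4pt]
\sum_{n=0}^\infty PD(3n+1)q^n
&=\frac{f_3^3f_6^3}{f_1^5f_2^3}
\left(\frac{(q^3;q^6)_\infty^3}{(q;q^2)_\infty}
+4q\frac{(q;q^2)_\infty^2}{(q^3;q^6)_\infty^6}\right).\label{pd1}
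\end{align}
\end{thm}

The proofs in \cite{CJJS} quote the $3$-dissection of $1/(f_1f_2)$, which Chan
\cite{Chan} derived from identities for Ramanujan's cubic continued fraction.
In fact, as $f_6/f_3$ is a series in $q^3$, Theorem \ref{main} is equivalent to
Chan's identity for cubic partitions of $3n+2$, and that identity has been
reproved several times. Xiong \cite{Xiong1} used modular functions on
$\Gamma_0(6)$ and $\Gamma_0(18)$. Amdeberhan and Singh \cite[Section 4]{AS}
dissected $f_1f_2$ and inverted a circulant system. Chan's identity is also the
subject of \cite{CZ}, whose text we have not been able to consult.

The simplest earlier proof known to us is another one by Xiong \cite{Xiong2}.
It multiplies the $3$-dissections of $f_2/f_1^2$ and $f_1/f_2^2$ due to
Hirschhorn and Sellers \cite{HS1,HS2}. Written out in full, this route requires
Jacobi's triple product, the dissections of two theta series, and the inversion
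of each by a product over the cube roots of unity. Three of the nine resulting
terms are then identified as multiples of one product, and the factor $3$
appears as $1+4-2$.

We replace all of these steps by the single expansion
\begin{equation}\label{key}
q\frac{f_3^3f_6^3}{f_1f_2}=\sum_{n=1}^\infty s(n)q^n,
\qquad\text{where}\quad
s(n)=\sum_{d\mid n,\ 3\nmid d}(-1)^{d-1}\frac nd,
\end{equation}
which takes a few lines to prove from scratch. Theorem \ref{main} then becomes
the evident relation $s(3n)=3s(n)$.

The strategy is borrowed from the classical derivation of Ramanujan's formula
for $\sum p(5n+4)q^n$ from his Lambert series for $qf_5^5/f_1$; see Bailey
\cite{Bailey}. Nor is the expansion \eqref{key} claimed as new. It is an
Eisenstein series identity of level $6$, of the kind found in Fine \cite{Fine}
and Cooper \cite{Cooper}, and we prove it by the standard comparison of zeros
and poles. Our contribution is the observation that it gives Theorem \ref{main}
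at once.

Section 2 contains the whole proof of Theorem \ref{main}. In Section 3, we
deduce Theorem \ref{other} from the same expansion.

\section{Proof of the main identity}

For $0<|p|<1$, put $[z;p]=(z;p)_\infty(p/z;p)_\infty$. This function is
holomorphic for $z\ne0$. Its zeros are simple and lie at the integer powers of
$p$. Directly from the definition,
\begin{equation}\label{bracket}
[pz;p]=-z^{-1}[z;p],\qquad
\lim_{z\to1}\frac{[z;p]}{1-z}=(p;p)_\infty^2 .
\end{equation}
Our only tool is the following classical partial fraction expansion of an
elliptic function.

\begin{thm}\label{pf}
If $z\neq0$ is not an integer power of $p$, then
\begin{equation}\label{pf-eq}
\sum_{n=-\infty}^\infty\frac{(-1)^nzp^n}{(1-zp^n)^2}
=(p;p)_\infty^2(p^2;p^2)_\infty^2\,\frac{z\,[pz^2;p^2]}{[z;p]^2}.
\end{equation}
\end{thm}

\begin{proof}
Call the left side $S(z)$ and the right side $T(z)$. The terms of $S$ are
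$O(|p|^{|n|})$ as $|n|\to\infty$, locally uniformly in $z\ne0$. So $S$, like
$T$, is holomorphic for $z\ne0$ apart from double poles at the powers of $p$.

Shifting $n$ gives $S(pz)=-S(z)$, and \eqref{bracket} gives $T(pz)=-T(z)$.
Since $w/(1-w)^2$ is unchanged by $w\mapsto1/w$, we also have $S(1/z)=S(z)$.
The zeros of $T$ are simple and occur where $z^2=p^k$ with $k$ odd. At such a
point $S(z)=S(p^k/z)=-S(z)$, so $S$ vanishes too.

Hence $S/T$ is holomorphic for all $z\ne0$ and invariant under $z\mapsto pz$.
Its Laurent coefficients satisfy $c_jp^j=c_j$, so it is constant. The constant
is $1$, because as $z\to1$,
\[
(1-z)^2S(z)\to1,\qquad
(1-z)^2T(z)\to\frac{(p^2;p^2)_\infty^2(p;p^2)_\infty^2}{(p;p)_\infty^2}=1.
\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Take $p=q^3$ and $z=q$ in \eqref{pf-eq}. Since
\begin{equation}\label{prod1}
[q;q^3]=\frac{f_1}{f_3},\qquad [q^5;q^6]=\frac{f_1f_6}{f_2f_3},
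\end{equation}
the right side is $qf_3^3f_6^3/(f_1f_2)$. On the left, $d=|3n+1|$ runs once
through the positive integers prime to $3$, and $(-1)^n=(-1)^{d-1}$. So the
left side is
\begin{equation}\label{double}
\sum_{d\ge1,\ 3\nmid d}(-1)^{d-1}\frac{q^d}{(1-q^d)^2}
=\sum_{d\ge1,\ 3\nmid d}\ \sum_{m\ge1}(-1)^{d-1}mq^{dm}
=\sum_{n=1}^\infty s(n)q^n .
\end{equation}
This proves \eqref{key}, which by \eqref{gf} can be written as
\begin{equation}\label{pd-s}
f_3^4f_6^2\sum_{n=0}^\infty PD(n)q^{n+1}=\sum_{n=1}^\infty s(n)q^n .
\end{equation}

The integers $n$ and $3n$ have the same divisors prime to $3$, so
$s(3n)=3s(n)$. Keep the terms of \eqref{pd-s} whose exponents are multiples of
$3$, and replace $q^3$ by $q$. This gives
\[
f_1^4f_2^2\sum_{n=0}^\infty PD(3n+2)q^{n+1}
=\sum_{n=1}^\infty s(3n)q^n
=3\sum_{n=1}^\infty s(n)q^n
=3q\frac{f_3^3f_6^3}{f_1f_2},
\]
which is \eqref{main-eq}.
\end{proof}

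As an illustration, \eqref{pd-s} begins
\begin{multline*}
(1-4q^3+O(q^9))\,
(q+q^2+3q^3+5q^4+10q^5+15q^6+28q^7+41q^8+69q^9+\cdots)\\
=q+q^2+3q^3+q^4+6q^5+3q^6+8q^7+q^8+9q^9+\cdots .
\end{multline*}
On the right, the coefficients $3,3,9$ of $q^3,q^6,q^9$ are three times those
of $q,q^2,q^3$.

\section{The other two residue classes}

To evaluate the rest of \eqref{pd-s}, we use a formula of Kronecker; see Weil
\cite{Weil}. Its standard proof is included for completeness.

\begin{thm}[Kronecker]\label{kron}
If $0<|p|<|z|<1$ and $y\ne0$ is not an integer power of $p$, then
\begin{equation}\label{kron-eq}
K(z,y;p):=\sum_{m=-\infty}^\infty\frac{z^m}{1-yp^m}
=(p;p)_\infty^2\frac{[yz;p]}{[y;p]\,[z;p]}.
\end{equation}
\end{thm}

\begin{proof}
The series converges locally uniformly in $y$ and $z$. As functions of $y\ne0$,
both sides are holomorphic apart from simple poles at the powers of $p$. Both
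have residue $-1$ at $y=1$, and both are multiplied by $1/z$ under
$y\mapsto py$. Their difference is therefore holomorphic for all $y\ne0$, and
its Laurent coefficients satisfy $c_jp^j=c_j/z$. Since $zp^j\ne1$, they all
vanish.
\end{proof}

Let $\omega=e^{2\pi i/3}$. The products that occur below are evaluated by
\eqref{prod1} and the following formulas, each of which comes from regrouping
factors:
\begin{gather*}
[-q;q^3]=[-q^2;q^3]=[\omega q;q^2]=\frac{f_2f_3}{f_1f_6},\qquad
[-1;q^3]=[-q^3;q^3]=\frac{2f_6^2}{f_3^2},\\
[q;q^2]=\frac{f_1^2}{f_2^2},\qquad
[q^2;q^6]=\frac{f_2}{f_6},\qquad
[q^3;q^6]=\frac{f_3^2}{f_6^2},\qquad
[\omega;q^2]=(1-\omega)\frac{f_6}{f_2}.
\end{gather*}
Put $u(t)=t/(1+t+t^2)=(t-t^2)/(1-t^3)$, and define
\[
U(q)=\sum_{m=1}^\infty u(q^m)
=\sum_{n=0}^\infty\left(\frac{q^{3n+1}}{1-q^{3n+1}}
-\frac{q^{3n+2}}{1-q^{3n+2}}\right),
\qquad a(q)=1+6U(q).
\]
The series $a(q)$ is the Borweins' cubic theta function, though we shall not
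need this fact. The next two identities are known; see \cite{Cooper,H}.

\begin{thm}\label{a-thm}
We have
\begin{equation}\label{a-eq}
a(q)=\frac{f_2f_3^6}{f_1^2f_6^3}+4q\frac{f_1f_6^6}{f_2^2f_3^3}
=\frac{f_2^6f_3}{f_1^3f_6^2}+3q\frac{f_1f_6^6}{f_2^2f_3^3}.
\end{equation}
\end{thm}

\begin{proof}
Apply \eqref{kron-eq} three times. Pair the index $m$ with $-m$ in the first
two sums, and with $-1-m$ in the third. We obtain
\begin{align*}
\frac{f_2f_3^6}{f_1^2f_6^3}&=2K(q,-1;q^3)
=1+2\sum_{m=1}^\infty\frac{q^m+q^{2m}}{1+q^{3m}}
=1+2U(q)+4U(q^2),\\
\frac{f_2^6f_3}{f_1^3f_6^2}&=(1-\omega)K(q,\omega;q^2)
=1+3\sum_{m=1}^\infty\frac{q^m+q^{3m}}{1+q^{2m}+q^{4m}}
=1+3U(q)+3U(q^2),\\
q\frac{f_1f_6^6}{f_2^2f_3^3}&=qK(q^2,q^3;q^6)
=\sum_{m=0}^\infty u(q^{2m+1})
=U(q)-U(q^2).
\end{align*}
Here we have used
\[
\frac{t+t^2}{1+t^3}=u(t)+2u(t^2),\qquad
\frac{t+t^3}{1+t^2+t^4}=u(t)+u(t^2).
\]
Both combinations in \eqref{a-eq} therefore equal $1+6U(q)$.
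\end{proof}

\begin{proof}[Proof of Theorem \ref{other}]
Summing first over $d$ in \eqref{double} gives
\[
\sum_{n=1}^\infty s(n)q^n
=\sum_{m=1}^\infty m\frac{q^m-q^{2m}}{1+q^{3m}}
=\sum_{m=-\infty}^\infty\frac{mq^m}{1+q^{3m}}.
\]
In the last sum, the term of index $m$ involves only exponents congruent to $m$
modulo $3$. So for $r=1,2$, the exponents congruent to $r$ in \eqref{pd-s}
yield
\begin{equation}\label{res}
f_1^4f_2^2\sum_{n=0}^\infty PD(3n+r-1)q^n
=\sum_{m=-\infty}^\infty\frac{(3m+r)q^m}{1+q^{3m+r}}
=\left(r+3z\frac{d}{dz}\right)K(z,-q^r;q^3)\bigg|_{z=q}.
\end{equation}
By logarithmic differentiation of \eqref{kron-eq}, this equals
\begin{equation}\label{two}
K(q,-q^r;q^3)\,\bigl(r+3\ell(q)-3\ell(-q^{r+1})\bigr),
\end{equation}
where
\[
\ell(z)=-z\frac{d}{dz}\log[z;q^3]
=\sum_{n=0}^\infty\left(\frac{zq^{3n}}{1-zq^{3n}}
-\frac{q^{3n+3}/z}{1-q^{3n+3}/z}\right).
\]
We have $\ell(q)=U(q)$. Next, $\ell(q)-\ell(-q^2)=2U(q^2)$, because
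$w/(1-w)-w/(1+w)=2w^2/(1-w^2)$. Finally, the sum for $\ell(-q^3)$ telescopes to
$1/2$. Hence the second factor of \eqref{two} is $a(q^2)$ for $r=1$ and
$a(q)/2$ for $r=2$. By \eqref{kron-eq}, the first factor is $f_3^3/f_1$ for
$r=1$ and $2f_6^3/f_2$ for $r=2$. Thus \eqref{res} becomes
\begin{equation}\label{compact}
\sum_{n=0}^\infty PD(3n)q^n=\frac{f_3^3}{f_1^5f_2^2}\,a(q^2),\qquad
\sum_{n=0}^\infty PD(3n+1)q^n=\frac{f_6^3}{f_1^4f_2^3}\,a(q).
\end{equation}

Inserting the first expression in \eqref{a-eq} for $a(q)$ gives \eqref{pd1}.
For \eqref{pd0}, insert the second expression with $q$ replaced by $q^2$, and
note that
\[
\frac{f_3^3}{f_1^5f_2^2}
=\frac{1}{(q;q^6)_\infty^5(q^3;q^6)_\infty^2(q^5;q^6)_\infty^5}
\cdot\frac{f_6^3}{f_2^7}.\qedhere
\]
\end{proof}

The formulas \eqref{compact} agree with the known dissection of $1/(f_1f_2)$ in
terms of $a(q)$; see Hirschhorn \cite{H} and Baruah and Kaur
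\cite[Eq.~(2.17)]{BK}.

\end{document}
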